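\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbf C}
\def\Q{\mathbf Q}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cV{\mathcal V}
\def\cZ{\mathcal Z}
\def\l{\lambda}
\def\d{\delta}
\def\g{\gamma}
\def\z{\zeta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}

\title[Poincar\'e series of reducible quasi-ordinary singularities]{Reducible quasi-ordinary singularities, Poincar\'e series and embedded topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez P\'erez and Hernando proved that the Poincar\'e series of the essential valuations of an irreducible quasi-ordinary hypersurface germ is equivalent to its normalized characteristic monomials. We remove the hypothesis of irreducibility. For a reduced quasi-ordinary hypersurface germ of any dimension we express the Poincar\'e series of monomial valuations on the branches as a product over the Eggers-Wall tree. We extend the notion of normalized projection to reducible germs. We prove that the series of the essential valuations is equivalent to the normalized characteristic exponents of the branches together with their orders of coincidence, and that it is a complete invariant of the embedded topological type.
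\end{abstract}

\maketitle

\section{Introduction}

\subsection{Poincar\'e series of plane curves}

The branches of a reduced plane curve germ define a multi-index filtration of its local ring. Campillo, Delgado and Gusein-Zade showed that, for a curve with several branches, its Poincar\'e series is the Alexander polynomial of the link (see \cite{CDG1}). Yamamoto had proved that this polynomial determines the embedded topological type (see \cite{Y}, and \cite{CDG2} for another proof). Hence the Poincar\'e series is a complete topological invariant of plane curves, irreducible or not.

\subsection{Quasi-ordinary singularities and essential divisors}

Quasi-ordinary hypersurfaces generalize plane curves, in that they are parametrized by fractional power series. Lipman and Gau proved that the normalized characteristic exponents of an \emph{irreducible} quasi-ordinary germ are equivalent to its embedded topological type (see \cite{L}, \cite{Gau}, and \cite{PP} for an algebraic proof of their analytic invariance). Gonz\'alez P\'erez and Hernando attached to such a germ a Poincar\'e series, by means of essential divisors over the singular locus and over the origin. The main theorem of \cite{GH} states that this series, with its indeterminates grouped according to the centers of the divisors, carries the same information as those exponents.

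The essential divisors are also known for reducible germs, by work of Ishii \cite{I} and Gonz\'alez P\'erez \cite{GP2}. There are, however, three obstacles to an extension of the theorem. First, the series in \cite{GH} is computed from a graded ring which is a semigroup algebra. This ring is not available when there are several branches, each with its own weight vectors. Second, Lipman's normalization does not carry over: the surface $(y^2-x_1)(y^2-x_1x_2)=0$ has no quasi-ordinary projection of degree one on its smooth branch. Third, factors of the series cancel. In this example the factor of the coordinate $x_1$ disappears.

\subsection{Results and plan of the paper}

Let $(S,0)$ be a reduced singular germ of complex analytic quasi-ordinary hypersurface. The \emph{characteristic data} of a quasi-ordinary projection are the characteristic exponents of the branches and the orders of coincidence of the pairs of branches. In section \ref{qo} we define normalized projections and show that they exist. In section \ref{product} we compute the Poincar\'e series of a finite family of monomial valuations (Theorem \ref{formula}). The proof rests on Lagrange interpolation and an alternative on the tree of roots.

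In section \ref{ess} we define the series $\cP_S$ of all the essential valuations. Its indeterminates are grouped by branches, and on each branch they form three groups, as in \cite{GH}. Our main result is the following (see Theorems \ref{main} and \ref{top}).

\medskip
\noindent{\bf Theorem.} {\it For two reduced singular germs of quasi-ordinary hypersurface $S$ and $S'$, of any dimension and with any number of branches, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cP_S=\cP_{S'}$, up to a renaming of the indeterminates which respects the groups.
\item[(b)] Normalized projections of $S$ and $S'$ have the same characteristic data, up to the numbering of the branches and of the coordinates.
\item[(c)] $S$ and $S'$ have the same embedded topological type.
\end{enumerate}}
\medskip

For one branch we recover the theorem of \cite{GH} (see Remark \ref{short}), and in dimension one the result on plane curves quoted above. The equivalence of (a) and (b) is proved in section \ref{rec}. Condition (c) is treated in section \ref{topology}, by adapting the method of Lipman and Gau.

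The paper ends with two examples. They show that for reducible germs one can omit neither the essential divisors whose center is not a component of the singular locus, nor the grouping by branches.

\section{Reduced quasi-ordinary singularities}\label{qo}

Vectors are compared coordinate-wise, and $<$ means $\le$ and $\ne$. We write $e_1,\dots,e_d$ for the canonical basis of $\Z^d$, and $\supp v=\{j\mid v_j\neq0\}$. Put $R=\C\{x_1,\dots,x_d\}$.

The singular germ $(S,0)\subset(\C^{d+1},0)$ is defined by a Weierstrass polynomial $f\in R[y]$ of degree $n$, whose discriminant is a monomial times a unit. The irreducible factors $f_1,\dots,f_r$ define the branches $S_1,\dots,S_r$.

\subsection{The Eggers-Wall tree}

We recall the construction of the tree (compare \cite{GG} and \cite{GGw}). By the Jung-Abhyankar theorem the set $\cZ$ of roots of $f$ lies in $\C\{x^{1/\ell}\}$ for some $\ell$. The Galois group $G$ of this ring over $R$ is the group of characters of $\frac1\ell\Z^d/\Z^d$. For distinct roots, $\z-\xi$ is a unit times a monomial $x^{\l(\z,\xi)}$. Of the three exponents defined by three roots, two are equal and are $\le$ the third. We put $\l(\z,\z)=\infty$.

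A \emph{ball} is either a singleton of $\cZ$, or a set $U=\{\eta\in\cZ\mid\l(\z,\eta)\ge\l(\z,\xi)\}$ with $\z\ne\xi$. In the second case put $\l_U=\l(\z,\xi)$. The terms with exponent not $\ge\l_U$ are the same for all roots in $U$, and we denote their sum by $\tau_U$. The maximal balls strictly contained in $U$, its \emph{children}, are the level sets of the coefficient of $x^{\l_U}$. The stabilizer $G_U$ fixes $\tau_U$ and multiplies this coefficient by the character $g\mapsto g(\l_U)$. Let $n_U$ be the order of this character of $G_U$.

The $G$-orbits of balls are the vertices of a tree, ordered so that $P_0=\{\cZ\}$ is the least one. We write $\wedge$ for the infimum. The \emph{leaves} are the branches $1,\dots,r$, and the other vertices are the \emph{nodes}. A vertex $X$ has a \emph{degree} $\d_X$, the cardinality of the orbit, so that $\d_i=\deg f_i$. A node $P$ carries $\l_P$, $n_P$ and
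\[ D_P:=n_P\d_P .\]
We abbreviate $\l_0=\l_{P_0}$ and $n_0=n_{P_0}$. If $r\ge2$, we denote by $O$ the infimum of all the leaves.

A child $Q$ of $P$ is \emph{ordinary} if $\d_Q=D_P$, and \emph{special} otherwise. The description of the action of $G_U$ shows that every node has an ordinary child, and at most one special child. A special child corresponds to the coefficient $0$, occurs only if $n_P>1$, and has degree $\d_P$. We call $P$ \emph{free} if $n_P>1$ and it has no special child. A node with only one child is free.

A node $P<i$ is \emph{characteristic for $i$} if its child towards $i$ has degree $>\d_P$. The exponents of these nodes are the characteristic exponents of $f_i$. If $\d_i>1$, we denote the first such node by $F_i$ and its exponent by $\theta^i$. The \emph{order of coincidence} of $f_i$ and $f_{i'}$ is $\l_{i\wedge i'}$, the largest $\l(\z,\xi)$ with $f_i(\z)=f_{i'}(\xi)=0$.

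The \emph{contact} function on nodes is defined by
\begin{equation}\label{contact}
c(P_0)=\l_0,\qquad c(Q)=c(P)+(\l_Q-\l_P)/\d_Q\quad\text{if $Q$ is a child of $P$}.
\end{equation}
It is strictly increasing, and $\supp c(P)=\supp\l_P$. If $\d_P=1$ then $c(P)=\l_P$ and $n_P\l_P\in\Z^d$. To a node $P$ we attach two $r$-tuples of vectors:
\[
\g_P=\big(\d_P\,c(P\wedge i)\big)_{i=1}^r,\qquad m_P=n_P\g_P .
\]
The $i$-th component of a tuple $\g$ is written $\g^i$. We view $e_j$ as a constant tuple.

\begin{lemma}\label{bij}
If $f$ and $f'$ have the same characteristic data, there is a $G$-equivariant bijection between their roots which preserves $\l(\cdot,\cdot)$.
\end{lemma}
\textbf{Proof:} Choose one ball in each orbit, compatibly with inclusions. This gives roots $\z_i$ of $f_i$ with $\l(\z_i,\z_{i'})=\l_{i\wedge i'}$. For $g\in G$, the vector $\l(g\z_i,\z_i)$ is the first characteristic exponent of $f_i$ on which $g$ is non trivial, or $\infty$ if there is none. By maximality of $\l_{i\wedge i'}$ we have $\l(g\z_i,\z_{i'})=\min\{\l(g\z_i,\z_i),\l_{i\wedge i'}\}$. With the same choices for $f'$, the bijection is $g\z_i\mapsto g\z'_i$. $\Box$

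\medskip
Let $N_i\subset\Z^d$ be the lattice of vectors having integral scalar product with all the characteristic exponents of $f_i$. Its index is $\d_i$. The normalization $\bar S_i$ is the toric germ defined by $N_i$ and $\sigma=\R^d_{\ge0}$ (see \cite{GP1}, Proposition 14). We write $u_{i,j}=\rho_{i,j}e_j$ for the primitive vectors of $N_i$ on the edges of $\sigma$.

\subsection{Normalized projections}

We call $f$ \emph{axial} if $\l_0$ lies on a coordinate axis. We then number the coordinates so that $\l_0=\alpha e_1$, call a vector \emph{axial} if it lies in $\Q e_1$, and put $\theta^i=e_1$ when $\d_i=1$. We also put
\[
\beta=\min\big(\{1\}\cup\{\theta^i_1\mid\theta^i\text{ is not axial}\}\big),\qquad k_0=\lceil1/\beta\rceil .
\]

\begin{definition}
The polynomial $f$, or its projection, is \emph{normalized} if it is not axial, or if it is axial and $\alpha\ge1/k_0$.
\end{definition}

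If $P_0$ is free, all the $\theta^i$ are equal to $\l_0\notin\Z^d$. Hence:
\begin{equation}\label{N}
\text{if $f$ is normalized and axial, and $P_0$ is free, then }\alpha>1.
\end{equation}
For $r=1$ the definition is Lipman's, apart from the ordering of the coordinates. For $d=1$ it means that the projection is transversal. The next statement replaces Lipman's inversion lemma.

\begin{proposition}\label{exist}
A quasi-ordinary projection of $S$ of least degree is normalized.
\end{proposition}
\textbf{Proof:} Suppose that $\l_0=\alpha e_1$ with $\alpha<1/k_0$. After subtracting $\tau_{\cZ}\in R$ from $y$, every root is divisible by $x_1^\alpha$. Then a root of $f_i$ lies in $x_1R$, or is the sum of an element of $x_1R$ and a unit times $x^{\theta^i}$. Since $1/k_0\le\beta$, each root $\z$ is either divisible by $x_1^{1/k_0}$, or a unit times $x_1^a$ with $a<1/k_0$. The second case occurs, because two roots differ by a unit times $x_1^\alpha$.

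Replace $x_1$ by $x_1'=x_1-\varepsilon y^{k_0}$, with $\varepsilon\in\C$ general. On the branch of $\z$, both $x_1'$ and $x_1\,\partial x'_1/\partial x_1$ are units times $x_1^b$. Here $b=1$ in the first case and $b=k_0a<1$ in the second. Thus $(x_1',x_2,\dots,x_d)$ is finite on $S$. Where $x_1'x_2\cdots x_d\ne0$ we have $x_1\cdots x_d\ne0$, so $S$ is smooth with local coordinates $x$, and the new projection has non zero Jacobian. It is therefore quasi-ordinary. Its degree on $S_i$ is $b\d_i$, so its total degree is less than $n$. $\Box$

\medskip
For an axial $f$ we put
\[
\rho_i=\rho_{i,1},\qquad \mu_i=\rho_i\min\{1,\theta_1^i\},\qquad
\pi_i=\begin{cases}\mu_i&\text{if $\theta^i$ is axial,}\\ \rho_i&\text{otherwise.}\end{cases}
\]
The next lemma will be used twice to recover the numbers $\rho_i$.

\begin{lemma}\label{scale}
Let $f$ be normalized and axial. Let $K_i$ be sets of positive numbers with the following property: if $\pi_i<\rho_i$, then the elements of $K_i$ smaller than $\rho_i$ lie in $\pi_i\Z$, and $\rho_i\in K_i\cup\pi_i\Z$. Then the $\rho_i$ are determined by the $\mu_i$, $\pi_i$, $K_i$ and the set of pairs $i\ne i'$ with $\l_{i\wedge i'}$ axial.
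\end{lemma}
\textbf{Proof:} We know $\beta=\min_i\mu_i/\pi_i$, hence $k_0$. If $\beta=1$ then $\alpha\ge1$, and $\rho_i=\pi_i$ for all $i$. Otherwise let $i_0$ attain the minimum. Then $\theta^{i_0}$ is not axial, $\theta_1^{i_0}=\beta$ and $\rho_{i_0}=\pi_{i_0}$. Let $i\ne i_0$ and $T=i\wedge i_0$.

If $\l_T$ is not axial then $\rho_i=\pi_i$. Indeed, otherwise $\d_i>1$ and $\theta^i$ is axial, so $F_i<T$ and $\theta^{i_0}=\theta^i$, a contradiction.

If $\l_T=ae_1$ then $T<F_{i_0}$, so $\d_T=1$ and $\alpha\le a\le\beta<1$. Thus $n_T>1$, the child of $T$ towards $i_0$ is special, and $T=F_i$. Hence $\rho_i/\pi_i=1/a$ lies in $(k_0-1,k_0]$. It is either $k_0$ or not an integer. In both cases $\rho_i=\min\big(\{k_0\pi_i\}\cup(K_i\setminus\pi_i\Z)\big)$. $\Box$

\section{The Poincar\'e series of finitely many monomial valuations}\label{product}

Let $\cV$ be a finite set. For each $s\in\cV$ fix a branch $i(s)$ and a non zero vector $w_s\in\sigma\cap N_{i(s)}$. For $h\in\mathcal O_S$, let $\nu_s(h)\in\Z_{\ge0}\cup\{\infty\}$ be the minimum of $\langle w_s,\cdot\rangle$ on the exponents of $h(\z)$, where $\z$ is any root of $f_{i(s)}$. We assume that every branch carries at least one valuation, and that some $w_{s_0}$ is interior to $\sigma$.

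For $a\in\Z^{\cV}$ put $J(a)=\{h\mid\nu_s(h)\ge a_s\text{ for all }s\}$. Let $1_K$ be the indicator vector of $K\subset\cV$. The \emph{Poincar\'e series} is
\begin{equation}\label{defP}
\cP^{\cV}=\sum_{a\in\Z^{\cV}}\ \sum_{K\subset\cV\setminus\{s_0\}}(-1)^{|K|}\dim_\C\frac{J(a+1_K)}{J(a+1_{K\cup\{s_0\}})}\ t^a .
\end{equation}
The quotients are killed by the maximal ideal, so they are finite dimensional. If all the $w_s$ are interior, (\ref{defP}) is a rewriting of the definition of Campillo, Delgado and Gusein-Zade. For an $r$-tuple $\g$ of vectors put $\phi(\g)=(\langle w_s,\g^{i(s)}\rangle)_{s\in\cV}$.

\begin{theorem}\label{formula}
We have
\begin{equation}\label{prod}
\cP^{\cV}=\prod_{j=1}^d\frac1{1-t^{\phi(e_j)}}\ \prod_{P\ \mathrm{node}}\frac{\prod_{Q\ \mathrm{child\ of}\ P}\big(1-t^{(\d_Q/\d_P)\phi(\g_P)}\big)}{1-t^{\phi(\g_P)}} .
\end{equation}
\end{theorem}

Thus a node $P$ with $p$ children contributes $(1-t^{\phi(m_P)})^{p}/(1-t^{\phi(\g_P)})$ if it is free. Otherwise $p\ge2$ and it contributes $(1-t^{\phi(m_P)})^{p-1}$. The formula shows that (\ref{defP}) is independent of $s_0$. For $r=1$ it is the product found in \cite{GH}, so the two definitions agree.

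\subsection{An alternative on the tree of roots}

Fix $a\in\Z^{\cV}$. For a root $\z$ of $f_i$ put
\[
\Omega_\z=\{v\in\Q^d\mid\langle w_s,v\rangle\ge a_s\text{ whenever }i(s)=i\}.
\]
This set is stable under addition of non negative vectors. We have $h\in J(a)$ if and only if, for every root $\z$, all the exponents of $h(\z)$ lie in $\Omega_\z$.

Let $U$ be a ball, $k\ge0$ an integer and $v\in\frac1\ell\Z^d$. We define recursively when $(U,k,v)$ is \emph{good}. If $U=\{\z\}$, it is good when $k\ge1$ or $v\in\Omega_\z$. If $U$ has children $U_1,\dots,U_p$, it is good when there are integers $k_l\ge0$ with $\sum k_l\le k$ such that every $(U_l,k_l,v+(k-k_l)\l_U)$ is good.

\begin{lemma}\label{alt}
\begin{enumerate}
\item[(i)] If $(U,k,v)$ is good, there is a monic $G_U$-invariant polynomial $q\in\C\{x^{1/\ell}\}[y]$ of degree $k$ such that, for every $\z\in U$, all the exponents of $x^vq(\z)$ lie in $\Omega_\z$.
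\item[(ii)] If it is not good, there is a set $Y\subset U$ with $k+1$ elements such that $v+\sum_{\xi\in Y\setminus\{\z\}}\l(\z,\xi)\notin\Omega_\z$ for every $\z\in Y$.
\end{enumerate}
\end{lemma}
\textbf{Proof:} We use induction on $|U|$. For $U=\{\z\}$ take $q=(y-\z)^k$, or $Y=U$. For larger balls we prove (i) with the additional property that $q$ splits, with all its roots congruent to $\tau_U$ modulo $x^{\l_U}$.

Let $\kappa_l$ be the least $k'\ge0$ such that $(U_l,k',v+(k-k')\l_U)$ is good. By (ii) for $U_l$ it exists and is at most $|U_l|$. It is constant on $G_U$-orbits of children, and $(U,k,v)$ is good exactly when $\sum\kappa_l\le k$.

Suppose that $\sum\kappa_l\le k$. Take $q_l$ of degree $\kappa_l$ given by (i) for one child in each orbit, and transport it by $G_U$ to the other children. Put
\[ q=(y-\tau_U)^{k-\sum\kappa_l}\prod_l q_l .\]
It is $G_U$-invariant. At $\z\in U_l$, each of the $k-\kappa_l$ linear factors of $q/q_l$ takes a value divisible by $x^{\l_U}$. This gives (i).

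Suppose that $\sum\kappa_l>k$. Choose integers $0\le j_l\le\kappa_l$ with sum $k+1$. If $j_l\ge1$, the triple $(U_l,j_l-1,v+(k+1-j_l)\l_U)$ is not good, and (ii) gives $Y_l\subset U_l$ with $j_l$ elements. Let $Y=\bigcup Y_l$. For $\z\in Y_l$, the $k+1-j_l$ elements $\xi\in Y\setminus Y_l$ satisfy $\l(\z,\xi)=\l_U$. This gives (ii). $\Box$

\begin{proposition}\label{lead}
Let $I_k(a)\subset R$ be the ideal of coefficients of $y^k$ in the polynomials $h\in R[y]$ of degree $\le k$ whose class lies in $J(a)$. It is a monomial ideal, and $x^v\in R$ belongs to it if and only if $(\cZ,k,v)$ is good.
\end{proposition}
\textbf{Proof:} If $(\cZ,k,v)$ is good, the polynomial $q$ of Lemma \ref{alt} lies in $R[y]$, and $x^vq$ shows that $x^v\in I_k(a)$. Conversely, let $h$ be as in the statement and let $x^v$ occur in its coefficient $h_k$ of $y^k$. For every set $Y$ of $k+1$ roots, Lagrange's formula gives
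\[
h_k=\sum_{\z\in Y}\frac{h(\z)}{\prod_{\xi\in Y\setminus\{\z\}}(\z-\xi)} .
\]
Hence, for some $\z\in Y$, the vector $v+\sum_{\xi}\l(\z,\xi)$ is $\ge$ an exponent of $h(\z)$, and so lies in $\Omega_\z$. By Lemma \ref{alt} (ii), $(\cZ,k,v)$ is good. $\Box$

\subsection{Proof of Theorem \ref{formula}}

Multiplying all the $w_s$ by $\ell$ replaces $t_s$ by $t_s^\ell$ on both sides of (\ref{prod}). So we may assume $w_s\in\ell\Z^d$.

Let $\cV_U$ be the set of valuations on the branches with a root in $U$, and put $t_U^v=\prod_{s\in\cV_U}t_s^{\langle w_s,v\rangle}$. Let $\chi_U(k,v)$ be the function of $a\in\Z^{\cV_U}$ equal to $1$ if $(U,k,v)$ is good, and to $0$ otherwise. For a function $\chi$ on $\Z^{\cV_U}$ put
\[
\widehat\chi=\sum_a\sum_{K\subset\cV_U}(-1)^{|K|}\chi(a+1_K)\,t^a .
\]
Goodness is a Boolean combination of finitely many conditions $a_s\le$ constant, so $\widehat\chi_U(k,v)$ is a Laurent polynomial. Changing $v$ translates $a$, whence $\widehat\chi_U(k,v)=t_U^v\,\widehat\chi_U(k,0)$. For $k\ge|U|$ the function $\chi_U(k,v)$ is constant, and its transform vanishes because $\cV_U\ne\emptyset$. Thus
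\[ \Phi_U(z):=\sum_k\widehat\chi_U(k,0)z^k \]
is a polynomial in $z$. It equals $1$ if $U$ is a singleton.

Filter $\mathcal O_S=\bigoplus_{k<n}Ry^k$ by the degree in $y$. For $a'=a+1_{\{s_0\}}$ we get $\dim J(a)/J(a')=\sum_{k<n}\dim I_k(a)/I_k(a')$. Counting monomials by Proposition \ref{lead}, we obtain
\begin{equation}\label{step}
\cP^{\cV}=\sum_{k<n}\ \sum_{v\in\Z^d_{\ge0}}\widehat\chi_{\cZ}(k,v)=\Phi_{\cZ}(1)\prod_{j=1}^d\frac1{1-t^{\phi(e_j)}} .
\end{equation}

Let $U$ have children $U_l$, and let $\kappa_l$, a function of $a$, be the least $k'$ such that $(U_l,k',-k'\l_U)$ is good. This triple is then good for all $k'\ge\kappa_l$. This is clear if $U_l$ is a singleton. Otherwise, by definition, goodness of $(U_l,k',v)$ implies that of $(U_l,k'+1,v-\l_{U_l})$, and goodness persists when $v$ increases.

Now $(U,k,-k\l_U)$ is good exactly when $k\ge\sum\kappa_l$. Let $l$ run over representatives of the $G_U$-orbits of children, and let $o_l$ be the size of the orbit. Then
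\[
(1-z)\sum_k\chi_U(k,-k\l_U)z^k=\prod_lz^{o_l\kappa_l}=\prod_l\Big((1-z^{o_l})\sum_{k}\chi_{U_l}(k,-k\l_U)z^{o_lk}\Big).
\]
The sets $\cV_{U_l}$ of these representatives form a partition of $\cV_U$. So the transform of the product is the product of the transforms. Replacing then $z$ by $\tilde z=z\,t_U^{\l_U}$ we get
\[
\Phi_U(z)=\frac1{1-\tilde z}\prod_l(1-\tilde z^{o_l})\,\Phi_{U_l}\big(\tilde z^{o_l}\,t_{U_l}^{-\l_U}\big).
\]
Iterate this identity, starting from $\Phi_{\cZ}(z)$. If the node $Q$ is a child of $P$, then by (\ref{contact}) the vector $\g_Q^i-(\d_Q/\d_P)\g_P^i$ is $\l_Q-\l_P$ for $i>Q$, and $0$ otherwise. By induction, the monomial $\tilde z$ met at a node $P$ is $z^{\d_P}t^{\phi(\g_P)}$. Setting $z=1$ and using (\ref{step}) gives (\ref{prod}). $\Box$

\section{Essential divisors of a reduced germ}\label{ess}

A divisor over $S$ is \emph{essential over} $\Sing S$ (resp. over $0$) if its center on every resolution is an irreducible component of the preimage of $\Sing S$ (resp. of $0$). As in \cite{GH} and \cite{GP2}, this includes the divisors of the normalization which lie over $\Sing S$.

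Let $L_i$ be the node of which the leaf $i$ is a child. We split $\{1,\dots,d\}$ in three sets.
\begin{itemize}
\item $C_i$ is the complement of $\supp\l_{L_i}$.
\item $B_i$ is empty unless $i$ is the only child of $L_i$. In that case it consists of the $j$ with $(\l_{L_i})_j=1/n_{L_i}$ and $(\l_P)_j=0$ for all $P<L_i$.
\item $A_i$ consists of the remaining indices.
\end{itemize}
Call a set $J$ \emph{singular for $i$} if $J\cap A_i\ne\emptyset$ or $|J\cap B_i|\ge2$. A point $p\in S_i$ lies in $\Sing S$ if and only if $\{j\mid x_j(p)=0\}$ is singular for $i$. For $r=1$ this is Theorem 7.3 of \cite{L}. The general case follows from it and from
\begin{equation}\label{inter}
S_i\cap S_{i'}=S_i\cap\{x^{\l_{i\wedge i'}}=0\}.
\end{equation}
Notice that $\supp\l_0\subset A_i$ for all $i$ if $r\ge2$. By (\ref{N}), this also holds if $r=1$ and $f$ is normalized and axial.

The essential valuations are monomial. Those over $\Sing S$ correspond, on $S_i$, to the minimal vectors of $\sigma\cap N_i$ with singular support (see \cite{GP2}, sections 4 and 5). Those over $0$ correspond to the minimal vectors of $N_i$ in the interior of $\sigma$ (see \cite{I}, sections 3 and 4). We denote the second set by $\cE^0_i$. We split the first one in $\cE^1_i$, where the center has codimension one in $S$, and its complement $\cE^2_i$.

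\begin{definition}
The Poincar\'e series $\cP_S$ of $S$ is the series (\ref{defP}) of the disjoint union of the sets $\cE_i^0,\cE_i^1,\cE_i^2$, $1\le i\le r$. We write $\cP_S=\cP_{S'}$ if the series coincide after a renumbering of the branches and a bijection of each of these sets with the corresponding set for $S'$.
\end{definition}

A divisor which is essential in both senses gives two indeterminates. By construction $\cP_S$ is an analytic invariant of $(S,0)$.

\begin{lemma}\label{E}
For each branch $i$ the following hold.
\begin{enumerate}
\item $\cE^1_i=\{u_{i,j}\mid j\in A_i\}$. The minimal generating set of the semigroup $\sigma\cap N_i$ consists of $\cE_i^1\cup\cE_i^2$, the vectors $u_{i,j}=n_{L_i}e_j$ for $j\in B_i$, and the vectors $u_{i,j}=e_j$ for $j\in C_i$.
\item $j\in C_i$ if and only if the $j$-th coordinate is $0$ on $\cE_i^1\cup\cE_i^2$ and $1$ on $\cE_i^0$.
\item Let $V_i$ be the space spanned by the $e_j$, $j\in A_i$, and by $\sum_{j\in B_i}e_j$. It contains every $m_P^i$. For $j\in B_i$, the coordinate $(m_P^i)_j$ is $1$ if $P=L_i$, and $0$ otherwise. A vector of $V_i$ is determined by its scalar products with $\cE^0_i\cup\cE^1_i$.
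\end{enumerate}
\end{lemma}
\textbf{Proof:} The values of $u_{i,j}$ for $j\notin A_i$ follow from the definition of $N_i$. A vector of $\sigma\cap N_i$ with non singular support is a sum of these $u_{i,j}$. So all the other minimal generators have singular support, and they are clearly minimal with this property.

Conversely, write a minimal vector $w$ with singular support as a sum of generators. If one of them has singular support, it equals $w$. Otherwise $w\ge u_{i,j}+u_{i,j'}$ with $j\ne j'$ in $B_i$. This contradicts minimality, since $e_j+(n_{L_i}-1)e_{j'}\in N_i$. This proves (1).

If $j\in C_i$, the condition in (2) holds because $e_j\in N_i$. If $j\in A_i$, it fails at $u_{i,j}$. If $j\in B_i$ and the $j$-th coordinate vanishes on $\cE^1_i\cup\cE^2_i$, then by (1) it is divisible by $n_{L_i}\ge2$ on $\sigma\cap N_i$. This proves (2).

The assertions on $m_P^i$ follow from (\ref{contact}). Finally, $\cE_i^1$ gives the coordinates of index in $A_i$, and then any interior vector gives the common coordinate of index in $B_i$. $\Box$

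\section{The Poincar\'e series and the characteristic data}\label{rec}

\begin{theorem}\label{main}
The series $\cP_S$ determines, and is determined by, the characteristic data of any normalized projection of $S$, up to the numbering of the branches and of the coordinates.
\end{theorem}

In particular all normalized projections of $S$ have the same data. By Proposition \ref{exist}, they are exactly the quasi-ordinary projections of least degree.

From now on $f$ is normalized. We first set one case aside. If $r=1$ and $\supp\l_0\cap A_1=\emptyset$, then $P_0=L_1$ is the only node and $A_1=\emptyset$. Moreover $\l_0=\frac1{n_0}\sum_{j\in B_1}e_j$, and $|B_1|\ge2$ by (\ref{N}). The set $\cE^2_1$ then consists of the non negative integral vectors supported in $B_1$, not on an axis, whose coordinates have sum $n_0$. We call $S$ a \emph{quadratic cone} if in addition $|B_1|=n_0=2$. This happens exactly when $r=1$, $\cE^1_1=\emptyset$ and $|\cE_1^2|=1$.

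\subsection{Cancellations}

\begin{lemma}\label{cancel}
Suppose that $S$ is not a quadratic cone.
\begin{enumerate}
\item The vectors $\phi(m_P)$, for $P$ a node, and $\phi(\g_P)$, for $P$ free, are pairwise distinct.
\item $\phi(e_j)$ is proportional to some $\phi(m_P)$ if and only if $\l_0\in\Q e_j$.
\item If $f$ is axial, then $\phi(e_1)=\phi(m_P)$ if and only if $P=P_0$ and $\alpha=1/n_0$.
\end{enumerate}
\end{lemma}
\textbf{Proof:} (1) The two vectors of a free node are distinct. By Lemma \ref{E} (3), a coincidence for $P\ne Q$ gives $D\,c(P\wedge i)=D'c(Q\wedge i)$ for all $i$, with $D\in\{\d_P,D_P\}$ and $D'\in\{\d_Q,D_Q\}$. If $P$ and $Q$ are incomparable, a leaf above $P$ gives $D<D'$ and a leaf above $Q$ gives $D>D'$. If $P<Q$, a leaf above $Q$ gives $D>D'$. Then $D_P>\d_Q$, so the child of $P$ towards $Q$ is special. A leaf in the direction of an ordinary child of $P$ now gives $D=D'$. Both cases are contradictory.

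(2) If $\l_0\in\Q e_j$ take $P=P_0$. Conversely, let $\phi(e_j)$ be proportional to $\phi(m_P)$. If there is an index $j'\in\supp\l_0\cap A_1$, evaluation at $u_{1,j'}$ shows that $j=j'$. Then $e_j\in V_1$ is proportional to $m_P^1$, and $\l_0\in\Q e_j$. If there is none, we are in the situation described before this subsection, where $\phi(m_P)$ is a positive constant on $\cE^2_1$. The $j$-th coordinate is a positive constant on $\cE^2_1$ only for the quadratic cone.

(3) The equality means that $m_P^i=e_1$ for all $i$. The tuple $m_{P_0}=n_0\alpha e_1$ is a positive integral multiple of $e_1$. Let $P>P_0$. If the child of $P_0$ towards $P$ is ordinary, then $m_P^i>m_{P_0}^i$ for $i>P$. If it is special, then $m_P^i$ depends on $i$. $\Box$

\medskip
The factorization $\cP_S=\prod_{a\ne0}(1-t^a)^{\epsilon(a)}$ is unique. We call $a$ a \emph{positive} or \emph{negative exponent} according to the sign of $\epsilon(a)\ne0$. A negative exponent is \emph{isolated} if it is proportional to no positive one. We call $f$ \emph{degenerate} if it is axial, $\alpha=1/n_0$, and $P_0$ has exactly two children.

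By (\ref{N}), $P_0$ is not free when $\alpha=1/n_0$. So Theorem \ref{formula} and Lemma \ref{cancel} give the following list, unless $S$ is a quadratic cone.
\begin{itemize}
\item The positive exponents are the $\phi(m_P)$, $P\in\cN$. Here $\cN$ is the set of all nodes, with $P_0$ removed if $f$ is degenerate.
\item The isolated exponents, counted with multiplicity, are $\phi(e_2),\dots,\phi(e_d)$ if $f$ is axial, and $\phi(e_1),\dots,\phi(e_d)$ otherwise.
\item The other negative exponents are the $\phi(\g_P)$ with $P$ free, together with $\phi(e_1)$ if $f$ is axial and $\alpha\ne1/n_0$.
\end{itemize}

\subsection{Contacts between the branches}

Inequality (\ref{ineq}) below is the analogue of an inequality for intersection numbers of branches on surfaces (see \cite{GGP}).

\begin{lemma}\label{link}
Let $r\ge2$ and let $\omega\in\sigma$ satisfy $\langle\omega,\l_0\rangle>0$. Let $\mathcal M$ be the set of all nodes. If $f$ is degenerate and $\omega=e_1$, we also allow $\mathcal M=\cN$, provided it is not empty. Then the vectors
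\[
b_P=\big(\d_i\langle\omega,m_P^i\rangle\big)_{i=1}^r,\qquad P\in\mathcal M,
\]
determine the numbers $\d_i\d_{i'}\langle\omega,c(i\wedge i')\rangle$, $i\ne i'$, by a rule which is the same in all cases.
\end{lemma}
\textbf{Proof:} Put $(X,Y)=\langle\omega,c(X\wedge Y)\rangle>0$ for vertices which are not the same leaf. For a node $P$ we have
\begin{equation}\label{ineq}
(X,P)(P,Y)\le(P,P)(X,Y).
\end{equation}
Indeed, the smaller of $X\wedge P$ and $Y\wedge P$ is $\le X\wedge Y$, and the larger is $\le P$. Equality holds if $P$ lies on the path joining $X$ and $Y$.

Put $\hat P=\max\{P,O\}$. We can write $b_P(i)=\d_iE_P\,(\hat P,i)$, where $E_P=D_P$ if $P\ge O$, and $0<E_P\le D_O$ if $P<O$. The latter case does not occur when $f$ is degenerate. Put $q_P=E_P^2\,(\hat P,\hat P)$.

Given $P,Q\in\mathcal M$, there is a leaf $i$ such that $\hat P$ lies on the path from $\hat Q$ to $i$: take $i\wedge\hat Q=O$ if $\hat P<\hat Q$, and $i>\hat P$ otherwise. So (\ref{ineq}) gives
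\[
\min_i\frac{b_Q(i)}{b_P(i)}=\frac{E_Q\,(\hat P,\hat Q)}{E_P\,(\hat P,\hat P)} .
\]
Dividing by the same expression with $P$ and $Q$ exchanged, we obtain $q_Q/q_P$. The $q_P$ themselves are then determined by the identity
\begin{equation}\label{max}
\max_{P\in\mathcal M}q_P=\max_{P\in\mathcal M,\,i}b_P(i),
\end{equation}
which we now prove.

The left side is attained at some $P\ge O$. Passing to an ordinary child does not decrease $q_P$, so we may assume that $P$ has a leaf $i$ as an ordinary child. Then $q_P=b_P(i)$, which proves $\le$.

For the other inequality let $P\in\mathcal M$, let $i$ be a leaf and put $Q=L_i$. Then
\[ b_P(i)\le D_QE_P\,(\hat P,Q)\le\sqrt{q_Pq_Q}.\]
This suffices unless $Q=P_0\notin\mathcal M$. In that case $b_P(i)=\d_iD_P/n_0\le D_P$. Let $T\le P$ be the last node of degree one. Then $D_Pc(P)\ge n_T\l_T\in\Z^d$, so $D_Pc(P)_1\ge1$ and $D_P\le q_P$. This proves (\ref{max}).

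Finally, the path from $i$ to $i'$ contains a node of $\mathcal M$. Otherwise $i$ and $i'$ would be the two children of $P_0$, and $\mathcal M$ would be empty. By (\ref{ineq}), $\d_i\d_{i'}\,(i,i')=\max_{P\in\mathcal M}b_P(i)b_P(i')/q_P$. $\Box$

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{bij}, the characteristic data determine the tree with all its numerical data. They therefore determine the sets $\cE^0_i,\cE_i^1,\cE_i^2$, and the series by Theorem \ref{formula}.

Conversely, let $\cP_S$ be given. We know $r$, and $\sum\epsilon(a)=r-1-d$ gives $d$. The quadratic cone is recognized from the groups, so we exclude it.

\medskip
\noindent\emph{Step 1. The coordinates.} The number of isolated exponents, $d-1$ or $d$, tells whether $f$ is axial. Numbering them amounts to numbering the coordinates. If $f$ is not axial, we now know all the vectors $w_s$, and we go to Step 3.

\medskip
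\noindent\emph{Step 2. The first coordinate in the axial case.} We know all the coordinates of the $w_s$ but the first. By Lemma \ref{E}, and since $1\in A_i$, we know $A_i$, $B_i$, $C_i$, and which indeterminate corresponds to each $u_{i,j}$, $j\in A_i$.

If there is no positive exponent, then $f$ is degenerate and $P_0$ is the only node. So $\beta=1$ and $\alpha=1$. There are two branches of degree one, with order of coincidence $e_1$, and we are done.

Otherwise the sum of the distinct positive exponents is $\phi(\Sigma)$, where $\Sigma=\sum_{P\in\cN}m_P$. For $j\ge2$ we know $\Sigma^i_j$: it is $0$ for $j\in C_i$, it is $1$ for $j\in B_i$, and it is read at $u_{i,j}$ for $j\in A_i$. Hence we know $\Sigma_1^i\,(w_s)_1$ for every $s$ on the branch $i$. Dividing by its value at $u_{i,1}$, we obtain $(w_s)_1/\rho_i$. It remains to find $\rho_i$.

Write a non isolated exponent as $\phi(\g)$, with $\g^i\in V_i$. By Lemma \ref{E} (3) we know $(\rho_i\g_1^i,\g_2^i,\dots,\g^i_d)$. If $j\in B_i$, the only such negative exponent with $\g^i_j\ne0$ is $\phi(\g_{L_i})$, for which $\g_j^i=1/n_{L_i}$. So we know all the generators of $N_i$ listed in Lemma \ref{E} (1), with their first coordinate divided by $\rho_i$. The covolume of the lattice they span is $\d_i/\rho_i$.

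We thus know $\d_i(m_P^i)_1$ for $P\in\cN$. If $r\ge2$, Lemma \ref{link} with $\omega=e_1$ and $\mathcal M=\cN$ gives $\d_i\d_{i'}c(i\wedge i')_1$, hence $\rho_i\d_{i'}c(i\wedge i')_1$. We also know whether $c(i\wedge i')$ is axial: it is non axial if and only if $m_P^i$ and $m_P^{i'}$ are both non axial for some $P\in\cN$.

Let $H_i$ consist of the vectors $\g^i$, for $\phi(\g)$ a non isolated exponent, and of the vectors $\d_{i'}c(i\wedge i')$, $i'\ne i$. For each $h\in H_i$ we know $\rho_ih_1$, and whether $h$ is axial. We claim:
\begin{enumerate}
\item[(H1)] $\theta^i\in H_i$. Also $e_1\in H_i$, unless $n_0>1$ and $\theta^i=e_1/n_0$.
\item[(H2)] Every $h\in H_i$ with $h_1<1$ is an integral multiple of $\theta^i$.
\end{enumerate}

A node which is not free has a child of its own degree. Hence every vertex $Q$ is $\le$ a leaf or a free node of degree $\d_Q$. It follows that $\d_Qc(P)\in H_i$ whenever $P<i$ and $Q$ is a child of $P$ not leading to $i$. If $\d_i>1$, we get $\theta^i\in H_i$ from $\g_{F_i}$ if $F_i$ is free, and from its special child otherwise. If $f$ is not degenerate, $\phi(e_1)$ is a non isolated exponent. If $f$ is degenerate and $P_0$ is not characteristic for $i$, the child of $P_0$ not leading to $i$ is ordinary, and it gives $n_0\l_0=e_1$. This proves (H1).

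For (H2) write $h=D\,c(T)$, where $T=X\wedge i$ and $X$ is the node or leaf defining $h$. Here $D=D_X$, or else $D=\d_X$ and $X$ is free or a leaf. If $\d_T>1$ then $h\ge n_{F_i}\theta^i\in\Z^d$, so $h_1\ge1$. If $T=F_i$ then $h=D\theta^i$. In the remaining case $T$ and its child towards $i$ have degree one. Then $T$ is not free and its other children are ordinary, so $n_T$ divides $D$. Hence $h\in\Z^d$ and $h_1\ge1$. This proves (H2).

By (H1) and (H2), $\mu_i$ is the minimum of $K_i=\{\rho_ih_1\mid h\in H_i\}$, and $\pi_i$ is the same minimum taken over the axial $h$. Moreover $K_i$ satisfies the hypothesis of Lemma \ref{scale}. That lemma gives $\rho_i$.

\medskip
\noindent\emph{Step 3. The characteristic data.} Now all the $w_s$ are known, hence so are $A_i$, $B_i$, $C_i$. Multiply $\cP_S$ by $\prod_j(1-t^{\phi(e_j)})$. By Lemmas \ref{cancel} (1) and \ref{E} (3), we obtain the tuples $m_P$ of all the nodes and $\g_P$ of all the free nodes, with their multiplicities. As in Step 2 we find generators of $N_i$, hence $\d_i$. If $r\ge2$, Lemma \ref{link}, applied to all interior $\omega$, gives the vectors $c(i\wedge i')$.

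Fix $i$. We know the following element of the free abelian group on the set $\Q^d$:
\[
\sum_P\Big(\sum_{Q\text{ child of }P}[\d_Qc(P\wedge i)]-[\d_Pc(P\wedge i)]\Big).
\]
The sum telescopes on each subtree hanging off the path from $P_0$ to $i$, as in Torres' formula \cite{T}. What remains is
\[
\sum_{i'\ne i}[\d_{i'}c(i\wedge i')]+\sum_{P\text{ characteristic for }i}\big([D_Pc(P)]-[\d_Pc(P)]\big).
\]
We know the first sum, hence the second. In the second there is no cancellation, since $\d_Pc(P)<D_Pc(P)<\d_{P'}c(P')$ for consecutive characteristic nodes $P<P'$. This gives $n_P$, $\d_P$ and $c(P)$ for all the characteristic nodes.

Let $T<i$ be a node, and let $P$ be the last characteristic node with $c(P)<c(T)$. By (\ref{contact}), $\l_T=\l_P+D_P(c(T)-c(P))$. If there is no such $P$, then $\l_T=c(T)$. We obtain successively the characteristic exponents of $f_i$, and then every $\l_{i\wedge i'}$. $\Box$

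\begin{remark}\label{short}
In \cite{GH}, where $r=1$, the set $\cE_1^2$ is restricted to the divisors whose center is a component of $\Sing S$. For $r=1$ our proof also works with this shorter list. Lemma \ref{cancel} and Step 1 remain valid. In the axial case $\phi(e_1)$ is the least non isolated exponent, by (\ref{N}). If $|B_1|\ge2$, then $B_1$ is the union of the supports of the vectors kept in $\cE^2_1$. If no vector is kept, then $|B_1|=1$ exactly when some positive exponent is outside the span of the $\phi(e_j)$, $j\in A_1$. Since $\phi(e_j)=1_{\cE_1^0}$ for $j\in C_1$, this identifies $B_1$ up to numbering, and Step 3 applies.
\end{remark}

\section{The embedded topological type}\label{topology}

\begin{theorem}\label{top}
Two reduced singular quasi-ordinary hypersurface germs have the same embedded topological type if and only if they have the same normalized characteristic data.
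\end{theorem}
\textbf{Proof:} Suppose that the data agree, and let $\z\mapsto\z'$ be the bijection of Lemma \ref{bij}. The polynomials $f_u=\prod_\z(y-(1-u)\z-u\z')$ lie in $R[u][y]$. Their discriminant is a fixed monomial times a function whose value at $x=0$ is a polynomial in $u$, non zero at $0$ and $1$. The family is therefore Zariski equisingular over the complement of a finite subset of $\C$. Such a family is locally topologically trivial (Varchenko \cite{V}). The base is connected, so $f$ and $f'$ have the same type.

Conversely, let $\Psi:(\C^{d+1},S,0)\to(\C^{d+1},S',0)$ be a homeomorphism. It maps $\Sing S$ onto $\Sing S'$, since smoothness of a hypersurface is an embedded topological invariant (\cite{A}, \cite{Le}). Homeomorphisms of analytic germs preserve irreducible components (\cite{GL}, Appendix). So we may assume $\Psi(S_i)=S'_i$, and $\Psi$ lifts to the normalizations. For $r=1$ the result is Gau's theorem \cite{Gau}. Let $r\ge2$. Like Lipman and Gau, we use transversal curves, numbers of local branches and local invariants of the normalization.

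\medskip
\noindent\emph{Two topological invariants.} The $(d-1)$-dimensional components of $\Sing S$ lying in $S_i$ are the sets $Z_{i,j}=S_i\cap\{x_j=0\}$, $j\in A_i$. At a general point of $Z_{i,j}$, fixing the coordinates other than $x_j$ and $y$ defines a plane \emph{transversal curve}. We label its branches by the components of $S$ containing them. By Zariski equisingularity, $(\C^{d+1},S)$ is locally the topological product of this plane curve germ with $\C^{d-1}$. So $\Psi$ identifies the groups of all the sublinks of corresponding transversal curves. The Alexander polynomials of the knots give the types of the branches (see \cite{W}). Those of the links with two components give the intersection numbers, as their absolute values at $(1,1)$ (see \cite{T}). Thus corresponding labelled transversal curves are equisingular.

Next, the singular points of $\bar S_i$ are exactly those where it is not a topological manifold. Indeed, the latter set is closed. At a general point of a component of its singular locus, $\bar S_i$ is the product of a smooth germ with the cone over a lens space with non trivial group, so the local homology has torsion. Hence $\Psi$ preserves, at every point of $\bar S_i$, the local fundamental group of the smooth locus.

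\medskip
\noindent\emph{A distinguished component.} By (\ref{inter}), the components of $\bigcap_iS_i$ are the sets $Z_j=S\cap\{x_j=0\}$, $j\in\supp\l_O$. They are smooth for $j\in\supp\l_0$. Among those which are topological manifolds choose one, $Z_j$, whose transversal curve has the largest multiplicity. We claim that $j\in\supp\l_0$.

Otherwise $P_0<O$, so $P_0$ is free. The transversal multiplicity along $Z_{j'}$, for $j'\in\supp\l_0$, is then $n\min\{1,(\l_0)_{j'}\}\ge n/n_0$. Along $Z_j$ it is at most $n/\d_P\le n/n_0$, where $P\le O$ is the first node with $(\l_P)_j>0$. So $\d_P=n_0$, and all the non zero coordinates of $\l_0$ equal $1/n_0$. By (\ref{N}) there are at least two of them. Then $Z_j$ is an irreducible quasi-ordinary hypersurface of $\{x_j=0\}$, with $\l_0$ as its only characteristic exponent. Its singular locus is non empty and of codimension two. So it is a normal singular toric germ, and it is not a manifold. This proves the claim.

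The claim applies also to $\Psi(Z_j)$. After renumbering we have $1\in\supp\l_0\cap\supp\l_0'$, and $\Psi$ maps $W=Z_1$ onto $W'=Z'_1$. The germ $W$ is smooth, with coordinates $x_2,\dots,x_d$. Put $W_j=W\cap\{x_j=0\}$.

\medskip
\noindent\emph{The coordinates $j\ge2$.} Let $p\in W$ and $J=\{j\mid x_j(p)=0\}$. The number of points of $\bar S_i$ over $p$ is $\d_i/[\Z^J:N_i\cap\Z^J]$. At each of them the local fundamental group of the smooth locus is $(N_i\cap\Z^J)/\sum_{j\in J}\Z u_{i,j}$. The order of this group divided by the number of points is
\[
\psi_i(p)=\frac1{\d_i}\prod_{j\in J}\rho_{i,j}.
\]
So $\Psi$ preserves the function $\psi_i$, and in particular its minimum $\rho_{i,1}/\d_i$.

Consider the points of $W$ which lie on another $(d-1)$-dimensional component of $\Sing S$, or at which some $\psi_i$ is not minimal. They form the union of the $W_j$ with $j\ge2$ and $j\in\bigcup_i(A_i\cup B_i)$. We may therefore renumber so that $\Psi(W_j)=W'_j$ for these $j$. Since $W\cap Z_{i,j}=W_j$, we get $A_i=A_i'$ and $\Psi(Z_{i,j})=Z'_{i,j}$ for $j\in A_i$. The values of $\psi_i$ at general points of the $W_j$ give $\rho_{i,j}=\rho'_{i,j}$ for all $j\ge2$. Hence also $B_i=\{j\notin A_i\mid\rho_{i,j}>1\}=B'_i$.

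Fix a root $\z$ of $f_i$. Let $\Lambda^j_{i,i'}$ be the multiset of the positive numbers among the $\l(\z,\xi)_j$, where $\xi\ne\z$ runs over the roots of $f_{i'}$.

If $j\in A_i$, these are the orders of the differences of Puiseux roots of the transversal curve along $Z_{i,j}$. They are determined by the labelled equisingularity type of the union of this curve with the line $x_j=0$ (see \cite{W}). This line meets each branch labelled $i'$ with multiplicity $\rho_{i',j}$.

If $j\in B_i$, then $\Lambda^j_{i,i}$ consists of $\rho_{i,j}-1$ copies of $1/\rho_{i,j}$. All other multisets with $j\notin A_i$ are empty. So for $j\ge2$ the $\Lambda^j_{i,i'}$ are the same for $f$ and $f'$. The same then holds for the numbers $\eta_{i,j}=1+|\Lambda_{i,i}^j|\le\d_i$.

\medskip
\noindent\emph{The first coordinate.} We show that $\d_i=\d'_i$, or equivalently that $\rho_{i,1}=\rho'_{i,1}$.

Suppose that $f$ is not axial, and take $j\ge2$ in $\supp\l_0$. Then $\d_i=\eta_{i,j}\le\d'_i$. Assume that $f'$ is axial. As $\Psi(Z_j)$ lies in all the branches, $j\in\supp\l'_{O'}$, so $P_0'<O'$ is free. Then $\eta_{i,j}<\d_i'$, so $n<n'$. By (\ref{N}) the transversal multiplicity along $W'$ is $n'$, while along $W$ it is at most $n$. This is absurd. So $f'$ is not axial, and $\d_i=\d'_i$ by symmetry.

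By symmetry again, it remains to treat the case where both are axial. We apply Lemma \ref{scale}. The number $\mu_i$ is the multiplicity of a branch labelled $i$ of the transversal curve along $W$. Let $K_i$ be the set of non zero elements of its semigroup. If $\pi_i<\rho_i$, the local algebra of this branch is generated by two functions of orders $\pi_i$ and $\rho_i$, so $K_i$ is as required.

If $\theta^i$ is not axial, some $\eta_{i,j}$ with $j\ge2$ equals $\d_i$. If it is axial, they are all at most $\d_i\min\{1,\theta_1^i\}$. Hence $\pi_i$ is the largest of $\mu_i$ and the numbers $\eta_{i,j}\rho_i/\d_i$, $j\ge2$. Finally, $\l_{i\wedge i'}$ is axial if and only if $S_i\cap S_{i'}=W$. All these data agree for $f$ and $f'$, so $\rho_i=\rho_i'$.

\medskip
It follows that the $\Lambda^1_{i,i'}$ agree too. Since we know $\d_{i'}$, we can complete each $\Lambda^j_{i,i'}$ with the right number of zeros. The vectors $\l(\z,\xi)$ are totally ordered, so sorting these $d$ lists recovers them. For $i'=i$ they are the characteristic exponents of $f_i$. For $i'\ne i$ the largest one is $\l_{i\wedge i'}$. $\Box$

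\section{Examples}

\begin{example}
For reducible germs, Theorem \ref{main} fails with the shorter list of Remark \ref{short}, already for surfaces. Take in $\C^3$
\[
f=(y^2-x_1)(y^2-x_1x_2),\qquad f'=y(y-x_1^2).
\]
For $f$ we have $\l_0=(\frac12,0)$. The special child of $P_0$ is a free node with exponent $(\frac12,\frac12)$. So $k_0=2$, and $f$ is normalized and degenerate. We find
\[
\cE^1_1=\cE^1_2=\{(2,0)\},\quad \cE_1^0=\{(2,1)\},\quad\cE_1^2=\emptyset,\quad\cE^0_2=\cE^2_2=\{(1,1)\}.
\]
For $f'$ we have $\cE^1_i=\{(1,0)\}$, $\cE_i^0=\{(1,1)\}$ and $\cE^2_i=\emptyset$. In both cases the singular locus is a line, so the shorter list omits $\cE_2^2$. Let $s_i$ and $t_i$ be the indeterminates of $\cE^1_i$ and $\cE_i^0$. By (\ref{prod}) both germs then have the series
\[
\frac{1+s_1s_2t_1t_2}{1-t_1t_2}.
\]
However, only the first one has a singular branch.
\end{example}

\begin{example}
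The grouping by branches cannot be omitted. For integers $a,b\ge1$ take in $\C^4$
\[
f_{a,b}=y\,(y^2-x_1^{2a}x_2x_3)\,(y^2-x_2x_3)\,\big(y^2-(1+x_1^{2b})x_2x_3\big).
\]
We have $\l_0=(0,\frac12,\frac12)$, so $f_{a,b}$ is normalized. The special child $P$ of $P_0$ has exponent $(a,\frac12,\frac12)$ and children $1,2$. The ordinary child $Q$ has exponent $(2b,\frac12,\frac12)$ and children $3,4$. No node is free, and
\[
m_P^1=m_P^2=(2a,1,1),\qquad m_Q^3=m_Q^4=(2b,1,1).
\]
All the other components of $m_{P_0}$, $m_P$ and $m_Q$ equal $(0,1,1)$.

On every branch, the essential vectors with non zero first coordinate are $(1,0,0)\in\cE^1_i$ and $(1,1,1)\in\cE_i^0$. Exchange their indeterminates between the branches $1$ and $3$, and between the branches $2$ and $4$, and fix all the others. This permutation preserves each of the three sets $\bigsqcup_i\cE_i^k$, and it turns the series of $f_{a,b}$ into that of $f_{b,a}$. For $a\ne b$ the characteristic data differ, since the second branch of $f_{a,b}$ has characteristic exponent $(a,\frac12,\frac12)$.
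\end{example}

\begin{thebibliography}{CDG2}

\bibitem[A]{A} N. A'Campo, Le nombre de Lefschetz d'une monodromie, \emph{Indag. Math.} 35 (1973), 113--118.

\bibitem[CDG1]{CDG1} A. Campillo, F. Delgado, S.M. Gusein-Zade, The Alexander polynomial of a plane curve singularity via the ring of functions on it, \emph{Duke Math. J.} 117 (2003), 125--156.

\bibitem[CDG2]{CDG2} A. Campillo, F. Delgado, S.M. Gusein-Zade, The Poincar\'e series of divisorial valuations in the plane defines the topology of the set of divisors, arXiv:0806.4492.

\bibitem[GG]{GG} E.R. Garc\'{\i}a Barroso, P.D. Gonz\'alez P\'erez, Decomposition in bunches of the critical locus of a quasi-ordinary map, arXiv:math/0306269.

\bibitem[GGP]{GGP} E.R. Garc\'{\i}a Barroso, P.D. Gonz\'alez P\'erez, P. Popescu-Pampu, Ultrametric spaces of branches on arborescent singularities, in \emph{Singularities, Algebraic Geometry, Commutative Algebra and Related Topics}, Springer, 2018, 55--106.

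\bibitem[GGw]{GGw} E.R. Garc\'{\i}a Barroso, J. Gwo\'zdziewicz, Higher order polars of quasi-ordinary singularities, arXiv:1907.03249.

\bibitem[Gau]{Gau} Y.-N. Gau, Embedded topological classification of quasi-ordinary singularities, \emph{Mem. Amer. Math. Soc.} 388 (1988).

\bibitem[GL]{GL} Y.-N. Gau, J. Lipman, Differential invariance of multiplicity on analytic varieties, \emph{Invent. Math.} 73 (1983), 165--188.

\bibitem[GP1]{GP1} P.D. Gonz\'alez P\'erez, Toric embedded resolutions of quasi-ordinary hypersurface singularities, \emph{Ann. Inst. Fourier} 53 (2003), 1819--1881.

\bibitem[GP2]{GP2} P.D. Gonz\'alez P\'erez, Bijectiveness of the Nash map for quasi-ordinary hypersurface singularities, \emph{Int. Math. Res. Not.} (2007), arXiv:0705.0520.

\bibitem[GH]{GH} P.D. Gonz\'alez P\'erez, F. Hernando, Quasi-ordinary singularities, essential divisors and Poincar\'e series, arXiv:0705.0603.

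\bibitem[I]{I} S. Ishii, The local Nash problem on arc families of singularities, \emph{Ann. Inst. Fourier} 56 (2006), 1207--1224.

\bibitem[Le]{Le} L\^e D.T., Calcul du nombre de cycles \'evanouissants d'une hypersurface complexe, \emph{Ann. Inst. Fourier} 23 (1973), 261--270.

\bibitem[L]{L} J. Lipman, Topological invariants of quasi-ordinary singularities, \emph{Mem. Amer. Math. Soc.} 388 (1988).

\bibitem[PP]{PP} P. Popescu-Pampu, On the analytical invariance of the semigroups of a quasi-ordinary hypersurface singularity, \emph{Duke Math. J.} 124 (2004), 67--104.

\bibitem[T]{T} G. Torres, On the Alexander polynomial, \emph{Ann. of Math.} 57 (1953), 57--89.

\bibitem[V]{V} A.N. Varchenko, The relation between topological and algebro-geometric equisingularities according to Zariski, \emph{Funct. Anal. Appl.} 7 (1973), 87--90.

\bibitem[W]{W} C.T.C. Wall, \emph{Singular points of plane curves}, Cambridge University Press, 2004.

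\bibitem[Y]{Y} M. Yamamoto, Classification of isolated algebraic singularities by their Alexander polynomials, \emph{Topology} 23 (1984), 277--287.

\end{thebibliography}

\end{document}
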